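# Local caterpillar covering and depth-two interval recognition are hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local caterpillar arboricity of a graph is the least $d$ such that its edges can be covered by caterpillars with no vertex lying in more than $d$ of them. If a caterpillar may visit a vertex several times, and every visit is counted, one obtains the least $d$ for which the graph has a $d$-interval representation of depth two. The complexity of the first parameter was left open by Knauer and Ueckerdt in 2016, and that of the second by West and Shmoys in 1984.

We settle both questions with one reduction. For every fixed $d\ge2$, deciding whether either parameter is at most $d$ is NP-complete, even for bipartite graphs of arbitrarily large girth and maximum degree $2d+1$. For depth-two representations, this degree bound is best possible. On planar graphs, both problems are NP-complete for $d\in\{2,3\}$ and polynomial for every other $d$. We also obtain a tight lower bound under the Exponential Time Hypothesis.

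## 1 Introduction

A *caterpillar* is a tree whose vertices of degree at least two induce a path. Forests of caterpillars are exactly the triangle-free interval graphs. They therefore arise whenever a sparse graph is represented by giving each vertex several intervals on a line, a model introduced in the 1970s [11, 21] and used, for instance, to schedule tasks that consist of several parts [3].

Knauer and Ueckerdt [15] distinguish three ways of measuring a cover by caterpillars. The *caterpillar arboricity* $\mathrm{ca}(G)$ counts the caterpillar forests needed to cover the edges of $G$. The *local* caterpillar arboricity $\mathrm{ca}_\ell(G)$ allows any number of caterpillars and counts only how many of them meet at one vertex. The *folded* caterpillar arboricity $\mathrm{ca}_f(G)$ is the least $d$ such that $G$ becomes a caterpillar forest when each vertex is split into at most $d$ copies. With interval graphs in place of caterpillars, the same definitions give the track number [12], the local track number and the interval number.

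Computing $\mathrm{ca}$ is known to be NP-hard [10, 19]. For the local parameter, the neighboring cases are understood: the problem is polynomial for stars [15], and NP-complete for paths and for interval graphs [20]. The case of caterpillars was left open in [15, p. 756]. It is the only entry marked as unknown in the July 2026 overview of Goetze and Schwebler [8, Table 1].

The question for the folded parameter is older. We have $\mathrm{ca}_f(G)\le d$ exactly when $G$ has a $d$-interval representation of *depth two*, that is, one in which no point lies in three intervals. West and Shmoys [23] proved that recognizing $d$-interval graphs is NP-complete for every $d\ge2$, also when the depth is bounded by any $r\ge3$. They left depth two open. Jiang [14] gave partial answers: depth-two 2-track graphs are NP-complete to recognize, whereas depth-two *unit* $d$-interval graphs can be recognized in linear time. The general question is still recorded as open in [2].

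Two further results are close to ours. De Queiroz, Garnero and Ochem [5] proved that recognizing 2-interval graphs is NP-complete on 2-degenerate planar graphs of maximum degree 5. We know this result only through its statement, which does not restrict the depth. If their instances are triangle-free, then the case $d=2$ of the depth-two question is due to them. Second, minimizing the *total* number of intervals or splits is NP-hard on sparse graphs [16], even on planar bipartite subcubic graphs [1]. This does not transfer directly to a bound per vertex, since every subcubic graph has $\mathrm{ca}_f\le2$.

We prove that, for all fixed $d\ge2$ and $g\geq3$, it is NP-hard to distinguish $\mathrm{ca}(G)\le d$ from $\mathrm{ca}_f(G)>d$ among bipartite graphs of girth at least $g$ and maximum degree at most $2d+1$. Since $\mathrm{ca}_f\le\mathrm{ca}_\ell\le\mathrm{ca}$, this answers both questions for every $d$.

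The plan of the proof comes from Ardévol Martínez, Rizzi, Sikora and Vialette [2], who used it for unit multiple interval graphs. They color the vertices to prescribe which ones may be split, and reduce satisfiability to the colored problem by finding forbidden subgraphs in the split graph. They then remove the colors with a gadget that wastes one interval of a vertex. Their gadgets depend on triangles and unit lengths, so we need different ones. Our clauses are cycles that a split must break, an idea reminiscent of Papadimitriou's reduction for 2-factors without short cycles (see [4]). Our wasting gadget combines a tight edge count, as in [21, 23], with pendant vertices in the manner of the planar examples of Scheinerman and West [18].

**Structure of the paper.** Section 2 fixes the terminology. Section 3.1 proves that the colored problem is hard, and Section 3.2 derives the main theorem from it. Section 3.3 treats the degree threshold, related graph classes, planar graphs and running times. Section 4 lists some open questions.

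## 2 Definitions

All graphs are finite and simple. A vertex is a *leaf* if it has degree one, and *inner* if it has degree at least two. The inner vertices of a caterpillar induce its *spine*, which may be empty. A *linear forest* is a disjoint union of paths. Caterpillar forests are closed under taking subgraphs. Attaching any number of leaves to the vertices of a linear forest gives a caterpillar forest.

**Observation 1.** *Let $K$ be a connected subgraph of a caterpillar forest $S$. At most two edges of $S$ join $K$ to an inner vertex outside $K$. In particular, every vertex has at most two inner neighbors.*

*Proof.* If $K$ contains no inner vertex, then at most one edge leaves $K$. Otherwise, $K$ meets a spine in a subpath, and every leaf in $K$ has its neighbor in $K$. The edges in question are then spine edges leaving this subpath. ∎

We use the following variant of the splits in [2, 15].

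**Definition 2.** A *split* of $G$ is a pair $(S,f)$, where $S$ is a caterpillar forest and $f:V(S)\to V(G)$ maps the edges of $S$ bijectively onto the edges of $G$. The elements of $f^{-1}(v)$ are the *representatives* of $v$. Each edge $uv$ of $G$ thus *uses* one representative of $u$ and one of $v$. The edge $uv$ is *light at $v$* if the representative of $v$ that it uses is a leaf of $S$.

We have $\mathrm{ca}_f(G)\le d$ if $G$ has a split with at most $d$ representatives per vertex. We have $\mathrm{ca}_\ell(G)\le d$ if, in addition, $f$ is injective on each component of $S$. A *$d$-labeling* assigns labels from $\{0,\dots,d-1\}$ to the edges so that each label forms a caterpillar forest, and $\mathrm{ca}(G)\le d$ if $G$ has one. Covering an edge more than once never helps, because the surplus copies can be deleted. Taking the disjoint union of the label classes shows that
$$\mathrm{ca}_f(G)\le \mathrm{ca}_\ell(G)\le \mathrm{ca}(G).\tag{1}$$

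A *$d$-interval representation* gives each vertex $d$ disjoint closed intervals, so that two vertices are adjacent exactly when some of their intervals meet. Its *depth* is the largest number of intervals through one point. The next fact is well known.

**Lemma 3.** *A graph $G$ has a $d$-interval representation of depth at most two if and only if $\mathrm{ca}_f(G)\le d$. If $G$ is triangle-free, then all its $d$-interval representations have depth at most two.*

*Proof.* Pairwise intersecting intervals have a common point. So at depth at most two, the intersection graph of the individual intervals is a triangle-free interval graph, that is, a caterpillar forest. Deleting surplus edges gives a split. Conversely, given a split $(S,f)$, take an interval model of $S$ and add isolated intervals for the vertices with fewer than $d$ representatives. Finally, three intervals through one point belong to three pairwise adjacent vertices. ∎

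For fixed $d$, we study the following two problems.

> **Local $d$-Caterpillar Covering**
> **Input:** A graph $G$.
> **Task:** Decide whether $\mathrm{ca}_\ell(G)\le d$.

> **Depth-Two $d$-Interval Recognition**
> **Input:** A graph $G$.
> **Task:** Decide whether $\mathrm{ca}_f(G)\le d$.

The reduction passes through a third one.

> **Colored Caterpillar Splitting**
> **Input:** A graph $G$ whose vertices are colored black or white.
> **Task:** Decide whether $G$ has a *colored split*, that is, a split with one representative for each black vertex and at most two for each white vertex.

All three problems are in NP, since a split has only $|E(G)|$ edges. A *colored labeling* is a 2-labeling in which, at each black vertex, all edges have the same label. A colored labeling yields a colored split.

## 3 Hardness of covering with caterpillars

We first encode a formula in a colored graph. A satisfying assignment will give a colored labeling, while an unsatisfiable formula will exclude even a colored split. We then remove the colors in a way that preserves this gap.

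### 3.1 Hardness of Colored Caterpillar Splitting

We reduce from 3-SAT. Each clause has at most three literals, on distinct variables, and every variable occurs in some clause. The problem remains NP-complete when the variable–clause incidence graph is planar [17].

**Theorem 4.** *For every fixed $g\geq3$, Colored Caterpillar Splitting is NP-complete, even for planar bipartite graphs of maximum degree 3 and girth at least $g$.*

**Construction.** Let $\Psi$ be a formula, and fix an even integer $\lambda\ge\max(g,4)$. We build a colored graph $G_\Psi$.

For a variable $x$ with $o$ occurrences, put $\ell=2\lambda o$. The *ring* of $x$ is the cycle
$$b_0\,w_0\,b_1\,w_1\cdots b_{\ell-1}\,w_{\ell-1},$$
with indices modulo $\ell$. The vertices $w_i$ are white. All other vertices of $G_\Psi$ will be black. The ring has exactly two perfect matchings,
$$M_x^+=\{b_iw_i\}_i\qquad\text{and}\qquad M_x^-=\{w_{i-1}b_i\}_i .$$

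Number the occurrences of $x$ from $0$ to $o-1$. For occurrence $j$, put $p=2j\lambda$ and $q=(2j+1)\lambda$. Its two *port edges* are

- $b_pw_p$ and $b_qw_q$, both in $M_x^+$, if the occurrence is positive;
- $b_pw_{p-1}$ and $b_qw_{q-1}$, both in $M_x^-$, if it is negative.

Join the white ends of these two edges by a new path of length $\lambda$, called a *chord link*. Together with the port edges, it forms a path from $b_p$ to $b_q$, the *literal path* of the occurrence.

For each clause $C$, arrange its literal paths in a cyclic order, each with an arbitrary direction. Join the last vertex of each to the first vertex of the next by a new path of length $\lambda$, called a *clause link*. This produces a cycle $Z_C$. Finally, attach a pendant path with two new vertices to every ring vertex that is not on a port edge.

Since $\lambda\ge4$, distinct port edges are disjoint, and no ring edge joins two of them. This gives two properties.

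- **(P1)** Every ring vertex has exactly one neighbor outside its ring. This neighbor is black and has degree two.
- **(P2)** The cycles $Z_C$ are vertex-disjoint, and their union is an induced subgraph.

**Claim 5.** *The graph $G_\Psi$ is bipartite, has maximum degree 3 and girth at least $g$, and has size linear in that of $\Psi$. If the incidence graph of $\Psi$ is planar, then the construction can be carried out so that $G_\Psi$ is planar.*

*Proof.* Put all vertices $b_i$ on one side and all vertices $w_i$ on the other. Every link has even length and joins two vertices of the same side, so this extends to a bipartition. Every cycle is a ring or contains a whole link, so it has length at least $\lambda$. The degree and size bounds are immediate.

Now fix a planar drawing of the incidence graph. Replace each variable by a small disk bounded by its ring, and number the occurrences in the cyclic order of the incident edges. Different occurrences have their port edges on disjoint arcs of the ring, so the chord links can be drawn inside the disk. For each clause, thicken the star formed by the clause vertex and its edges, so that each arm ends on the corresponding arc from $b_p$ to $b_q$. Draw the clause links along the sides of the thickened star. This determines the order and directions of the literal paths. The pendant paths can be added without crossings. ∎

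We next show that a colored split treats each ring in one of two ways.

**Claim 6.** *In a colored split of $G_\Psi$, the edges of the ring of $x$ that are light at their white end form either $M_x^+$ or $M_x^-$. At each white vertex, the two edges outside this matching use the same representative.*

*Proof.* Consider the unique representative of $b_i$, which has three neighbors. By (P1), the one representing the neighbor outside the ring is inner. By Observation 1, at least one of the other two is a leaf. Hence every $b_i$ is incident with a ring edge that is light at its white end.

The two ring edges at $w_i$ cannot both be light at $w_i$. They would use up both representatives of $w_i$ and leave none for its third edge.

The ring has equally many black and white vertices, so each of its vertices is incident with exactly one such light edge. These edges therefore form a perfect matching. At a white vertex, the matching edge has a representative to itself, and the other two edges share the remaining one. ∎

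Two lemmas now establish correctness.

**Lemma 7.** *If $\Psi$ is satisfiable, then $G_\Psi$ has a colored labeling.*

*Proof.* Fix a satisfying assignment. Let $M$ be the union of $M_x^+$ over the true variables and $M_x^-$ over the false ones. The port edges of an occurrence belong to $M$ exactly when its literal is true. Let $F=G_\Psi-M$, which has maximum degree two.

We first check that $F$ is a linear forest. A ring vertex that is not on a port edge has two edges in $F$, one of which starts a pendant path. So neither this vertex nor its pendant path meets a cycle of $F$. By (P2), a cycle of $F$ would have to be some $Z_C$. But $C$ has a true literal, so $Z_C$ has an edge in $M$.

Next, give each vertex a parity $\pi\in\{0,1\}$. Put $\pi(b_i)=i\bmod 2$, which is well defined because $\ell$ is even. Give each white vertex the parity of its unique ring neighbor in $F$. The two ends of every link now have the same parity:

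- A clause link joins two black vertices with even indices.
- The ends of the chord link of a false literal are joined in $F$ to $b_p$ and $b_q$, so both have parity 0.
- The ends of the chord link of a true literal are joined in $F$ to $b_{p\pm1}$ and $b_{q\pm1}$, so both have parity 1.

We can thus extend $\pi$ along the links and pendant paths so that it is constant on each component of $F$.

Label each edge of $F$ with the parity of its ends, and each edge of $M$ with the parity of its black end. All edges at a black vertex then have the same label. The two ring neighbors of a white vertex $w$ have opposite parities, so the edge of $M$ at $w$ is its only edge with label $1-\pi(w)$. Consequently, label $j$ consists of the paths of $F$ of parity $j$, with the white vertices of parity $1-j$ attached as leaves. This is a caterpillar forest. ∎

**Lemma 8.** *If $G_\Psi$ has a colored split, then $\Psi$ is satisfiable.*

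*Proof.* Let $(S,f)$ be a colored split. Set $x$ to true if the matching given by Claim 6 is $M_x^+$, and to false otherwise.

Suppose that a clause $C$ has no true literal. Then none of its port edges belongs to these matchings. At a white vertex of $Z_C$, the two edges of $Z_C$ are a port edge and an edge of a chord link. By Claim 6, they use the same representative. The same holds at each black vertex of $Z_C$, which has only one representative. Hence the edges of $S$ mapped to $Z_C$ form a cycle, a contradiction. ∎

Since a colored labeling yields a colored split, Claim 5 and Lemmas 7 and 8 prove Theorem 4.

### 3.2 Hardness of Local Caterpillar Covering and Depth-Two Recognition

We can now prove the main result.

**Theorem 9.** *Fix $d\ge2$ and $g\ge3$. Among bipartite graphs of girth at least $g$ and maximum degree at most $2d+1$, it is NP-hard to distinguish those with $\mathrm{ca}\le d$ from those with $\mathrm{ca}_f>d$. In particular, Local $d$-Caterpillar Covering and Depth-Two $d$-Interval Recognition are NP-complete on these graphs.*

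We need a gadget that forces a neighboring vertex to spend a representative on it. We describe a family of such gadgets, since different members will be used for planar graphs.

**Construction.** A *core* is a graph $T$ whose edges are partitioned into $d$ spanning linear forests $L_0,\dots,L_{d-1}$ without isolated vertices. If these forests have $c$ paths in total, then
$$|E(T)|=d\,|V(T)|-c.\tag{2}$$
For each of the $c$ paths and each of its two ends $u$, add a new vertex $y$, called a *cap*. Join $y$ to

- the end $u$, called its *anchor*;
- $d-1$ other vertices of $T$, called its *hosts*;
- a new vertex $y'$ of degree one.

Choose a *root* $r\in V(T)$. We call the resulting graph $W$ a *$d$-gadget*. To *attach* $W$ to a vertex $v$ of another graph means to add a fresh copy of $W$ and the single edge $vr$.

**Claim 10.** *Let a $d$-gadget $W$ be attached to a vertex $v$. In every split with at most $d$ representatives per vertex, the edge $vr$ is light at $v$.*

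*Proof.* Let $(S,f)$ be such a split, and put $Y=f^{-1}(V(T))$. The forest $S[Y]$ has at most $d\,|V(T)|$ vertices and exactly $|E(T)|$ edges. By (2), it has at most $c$ components. By Observation 1, at most $2c$ edges of $S$ join $Y$ to an inner vertex outside $Y$.

A cap $y$ has $d$ edges to $T$. If all were light at $y$, they would use up its $d$ representatives and leave none for $yy'$. So each of the $2c$ caps accounts for at least one edge from $Y$ to an inner vertex outside $Y$. The bound is already attained, and hence the representative of $v$ used by $vr$ is a leaf. ∎

**Claim 11.** *Every $d$-gadget has a $d$-labeling that remains a $d$-labeling when a pendant edge with any label is added at the root.*

*Proof.* Give label $j$ to the edges of $L_j$. If a cap $y$ was created for a path of $L_j$, give label $j$ to its anchor edge and to $yy'$. Give the other $d-1$ labels to its $d-1$ host edges, one each.

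Label $j$ then consists of the paths of $L_j$, each extended by two edges at both ends, with the remaining caps attached as leaves. The root lies on one of these paths, so another leaf may be attached to it. ∎

**Claim 12.** *There is a bipartite $d$-gadget of girth at least $g$ and maximum degree at most $2d+1$ whose root has degree $2d$.*

*Proof.* We may assume that $g$ is even. By a theorem of Erdős and Sachs [7], there is a finite $2d$-regular graph $R$ of girth at least $g$. Let $X=V(R)$. By Petersen's 2-factor theorem, the edges of $R$ can be partitioned into $d$ 2-factors. Orienting their cycles gives permutations $\sigma_0,\dots,\sigma_{d-1}$ of $X$ such that the neighbors of $x$ are the $2d$ distinct vertices $\sigma_j^{\pm1}(x)$.

Put $c=d|X|$, $h=2c(d-1)$ and $N=(h+2)g$. The core $T$ has vertex set $X\times\{0,\dots,N\}$, and we call $X\times\{t\}$ *layer $t$*. The forest $L_j$ consists of the edges
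$$(x,t)\,(\sigma_j(x),t+1)\qquad (x\in X,\ 0\le t<N).$$
It is a union of $|X|$ disjoint paths from layer $0$ to layer $N$, so there are $c$ paths in total. The projection $T\to R$ is injective on every neighborhood. It therefore maps a cycle to a closed non-backtracking walk of the same length, and so $T$ has girth at least $g$.

Choose one vertex in each of the layers $g,2g,\dots,(h+1)g$. Make one of them the root, and distribute the other $h$ among the $2c$ caps as hosts, $d-1$ to each.

All anchors and hosts lie in even layers, so $W$ is bipartite. Counting the anchor edges, every core vertex has degree exactly $2d$, and a host has one more edge. The caps have degree $d+1$. Finally, a cycle through a cap passes through one of its hosts. From there it stays in $T$ until it reaches another host or an anchor, which is at least $g$ layers away. Thus $W$ has girth at least $g$. ∎

Given any $d$-gadget $W$, let $G_\Psi^W$ be obtained from $G_\Psi$ by attaching $d-1$ copies of $W$ to every black vertex and $d-2$ copies to every white vertex.

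**Lemma 13.** *If $\Psi$ is satisfiable, then $\mathrm{ca}(G_\Psi^W)\le d$. Otherwise, $\mathrm{ca}_f(G_\Psi^W)>d$.*

*Proof.* Suppose that $\Psi$ is satisfiable, and take the colored labeling of Lemma 7. At least $d-1$ labels are unused at each black vertex, and at least $d-2$ at each white vertex. Assign distinct unused labels to the edges joining a vertex $v$ to its gadgets, and label the gadgets as in Claim 11. In the label of such an edge $vr$, the vertex $v$ is a leaf attached to $r$. Hence every label forms a caterpillar forest.

Conversely, suppose that $G_\Psi^W$ has a split with at most $d$ representatives per vertex. By Claim 10, each gadget attached to $v$ takes a representative of $v$ that is used by no other edge. Delete these representatives and all representatives of gadget vertices. A black vertex keeps at most one representative, and it does keep one because it is not isolated in $G_\Psi$. A white vertex keeps at most two. This is a colored split of $G_\Psi$, so $\Psi$ is satisfiable by Lemma 8. ∎

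*Proof of Theorem 9.* Take the gadget $W$ of Claim 12. It depends only on $d$ and $g$, so $G_\Psi^W$ has linear size and can be built in polynomial time. Each gadget is attached by a cut edge, so the graph is bipartite and has girth at least $g$. The roots have degree $2d+1$, and the vertices of $G_\Psi$ have degree at most $3+(d-1)\le2d+1$. The theorem follows from Lemma 13, the inequalities (1), and membership in NP. ∎

### 3.3 Consequences and extensions

We begin with the degree bound. The polynomial side below is the Euler tour argument behind the classical degree bound for the interval number [11, 22].

**Corollary 14.** *For fixed $d\ge2$ and $\Delta$, Depth-Two $d$-Interval Recognition on graphs of maximum degree at most $\Delta$ is solvable in linear time if $\Delta\le2d$, and is NP-complete if $\Delta\ge2d+1$.*

*Proof.* Hardness is Theorem 9. For $\Delta\le2d$, we show that a connected graph has $\mathrm{ca}_f\le d$ exactly when it is not $2d$-regular.

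A $2d$-regular graph on $n$ vertices has $dn$ edges, which is too many for a forest on at most $dn$ vertices. Suppose that the graph is not $2d$-regular. If it has vertices of odd degree, partition its edges into trails so that each such vertex is an end of exactly one trail and no other vertex is an end. A vertex $v$ is then visited $\lceil\deg(v)/2\rceil\le d$ times. Otherwise, take an Euler tour that starts and ends at a vertex of degree at most $2d-2$. Again each vertex is visited at most $d$ times. Unrolling the trails into paths gives the required split. ∎

The gap in Theorem 9 also covers the interval parameters.

**Corollary 15.** *Fix $d\ge2$ and $g\ge3$. Let $\mathcal C$ be a class of $d$-interval graphs that contains every bipartite graph with $\mathrm{ca}\le d$. Recognizing $\mathcal C$ is NP-hard on bipartite graphs of girth at least $g$ and maximum degree at most $2d+1$.*

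*Proof.* By Lemma 3, a bipartite graph with $\mathrm{ca}_f>d$ is not a $d$-interval graph. Now apply Theorem 9. ∎

This applies to the graphs of interval number, local track number or track number at most $d$, and to depth-two $d$-track graphs. The hardness results of [14, 20, 23] for the first three classes therefore hold on bipartite graphs of large girth and maximum degree $2d+1$.

Changing the gadget gives a full classification for planar inputs.

**Corollary 16.** *On planar graphs, Local $d$-Caterpillar Covering and Depth-Two $d$-Interval Recognition are NP-complete for $d\in\{2,3\}$ and polynomial for every other $d$. For $d=2$, they are NP-complete even on planar bipartite graphs of maximum degree 5.*

*Proof.* For $d=1$, both problems ask whether the input is a caterpillar forest. For $d\ge4$, the answer is always yes, since every planar graph has $\mathrm{ca}\le4$ [9]. Attaching planar graphs by cut edges preserves planarity. By Claim 5 and Lemma 13, it therefore suffices to give suitable planar gadgets for $d=2$ and $d=3$.

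For $d=2$, let $T$ be the Cartesian product of a 4-cycle and a path on four vertices. Write its vertices as $(i,t)$, with $i\in\mathbb Z_4$ and $0\le t\le3$. Let $L_0$ consist of the two paths $\{2\}\times\{0,1,2,3\}$ and $\{3\}\times\{0,1,2,3\}$, together with the path
$$(0,0),(1,0),(1,1),(0,1),(0,2),(1,2),(1,3),(0,3).$$
The remaining edges form a Hamiltonian path $L_1$ from $(1,0)$ to $(1,3)$. Each of the eight vertices with $t\in\{0,3\}$ is an end of exactly one of these four paths.

Give the cap anchored at $(i,0)$ the host $(i+1,1)$, and give the cap anchored at $(i,3)$ the host $(i+1,2)$. Each cap joins opposite corners of its own quadrilateral face, so the gadget is planar and bipartite. Its maximum degree is 5, and we choose as root the vertex $(0,0)$, which has degree 4.

For $d=3$, let $T$ be the icosahedron. Enomoto and Péroche [6] proved that the edges of every 5-regular graph can be partitioned into three linear forests. In such a partition, each vertex has degrees $2,2,1$ in the three forests. So the forests are spanning, and each vertex anchors exactly one cap. Every vertex lies on five faces and every face has three vertices. By Hall's theorem, we can assign distinct incident faces to the twelve vertices. Place each cap in the face assigned to its anchor, with the other two vertices of that face as its hosts. The resulting gadget is planar, and any core vertex can serve as root. ∎

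Finally, we determine the running time up to the constant in the exponent, assuming the Exponential Time Hypothesis (ETH).

**Corollary 17.** *For fixed $d\ge2$, both problems can be solved in time $2^{O(n)}$ on $n$-vertex graphs. Unless the ETH fails, neither can be solved in time $2^{o(n)}$, even on the graphs of Theorem 9.*

*Proof.* Reject if there are more than $dn$ edges. Otherwise, try all of the at most $d^{2dn}$ ways of assigning each end of each edge to one of $d$ representatives, and check each in polynomial time.

Under the ETH, 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$ [13]. Our reduction applies to arbitrary 3-SAT formulas and produces a graph with $O(m)$ vertices. ∎

## 4 Concluding remarks

Deciding whether the local or the folded caterpillar arboricity is at most $d$ is NP-complete for every $d\ge2$. In particular, depth two is no exception to the theorem of West and Shmoys. The gap in Theorem 9 cannot be widened for these two parameters unless P = NP. Indeed, both lie between $p(G)$ and $p(G)+1$, where the pseudoarboricity $p(G)$ is computable in polynomial time (see [15]).

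Some boundaries remain to be located. The Euler tour argument of Corollary 14 does not produce local covers, and we do not know the complexity of Local $d$-Caterpillar Covering at maximum degree $2d$. Our planar gadget for $d=2$ contains 4-cycles, so Corollary 16 says nothing about planar graphs of girth five. It would also be interesting to know whether the planar case $d=3$ is already hard at maximum degree 7.
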